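# Real and ghost orbits through a bifurcation of the diamagnetic hydrogen spectrum using uniform harmonic inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a bifurcation, the contribution of closed orbits to the scaled photo-ionization cross-section is a diffraction integral, and harmonic inversion no longer returns their amplitudes. We give an explicit inversion method which remains valid through the bifurcation and includes all orders in $\hbar$. It applies to the saddle-node, to the pitchfork bifurcations and to their analogues of any order. Within closed-orbit theory, we prove that a spectrum of length $T$ gives the actions of all real and ghost orbits of the bifurcation with an exponentially small error. Amplitudes and Maslov indices are obtained outside an exponentially small neighbourhood of the bifurcation. With relative noise $\eta$, the optimal error on actions lying within the Fourier resolution is of order $\eta/T$, however close they are. The resolution limit at a saddle-node is $\eta^{3/2}/T$.

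## I. Introduction

The hydrogen atom in a magnetic field is a standard test of the correspondence between quantum spectra and classical chaos. Closed-orbit theory associates each modulation of its cross-section with a trajectory which leaves the nucleus and returns to it [1]. At a bifurcation the amplitudes of the merging orbits diverge. Their sum must then be replaced by a diffraction integral, which also contains complex "ghost" orbits [2,3].

Harmonic inversion extracts orbits from a finite spectrum by fitting a sum of exponentials [4]. Grémaud and Delande [5] used it to follow the ghost orbit and the two real orbits of the X1 saddle-node bifurcation. With a signal of length 120, they obtained good actions and Maslov indices. The amplitudes, however, were wrong for $|\epsilon-\epsilon_c|<0.02$, where $\epsilon_c$ is the scaled energy of the bifurcation. The signal is there an Airy function, and the affected zone shrinks only like $T^{-2/3}$ with the signal length $T$. The point $\epsilon_c$ itself needed a separate treatment.

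Other work has left this limitation in place. An umbilic catastrophe was identified by inverting both the quantum and the uniform signals and comparing the peaks [6]. Uniform approximations have been combined with harmonic inversion in the opposite direction, from orbits to levels [7]. The method has also been extended to the $\hbar$ corrections of isolated orbits [8] and to degenerate frequencies [9]. For sums of exponentials, the optimal accuracy is known [10]. A cluster of $p$ frequencies with spacing $\Delta\ll1/T$, observed with noise $\eta$, has worst-case error of order $(\eta/T)(T\Delta)^{2-2p}$. For two frequencies the resolution limit is $\Delta\sim\eta^{1/3}/T$.

In this paper, we invert the diffraction integral itself, with its amplitude function unknown. The zone of width $T^{-2/3}$ is reduced to an exponentially small one (Theorem 1 and its corollary). Moreover, the factor $(T\Delta)^{2-2p}$ is absent for bifurcating orbits, whose signals have a different structure from sums of exponentials (Theorem 2). The resulting noise bounds are optimal (Theorem 3).

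Several tools are classical. The expansion of diffraction integrals in fractional powers appears in [11], and Puiseux series at infinity are used in a similar way in the polynomial moment problem [12]. The use of ideals to obtain uniform inequalities follows [13]. The inversion method and its error bounds are, to our knowledge, new. Closed-orbit theory is taken as a hypothesis, stated precisely below.

Section II defines the quantum data and section III their semi-classical form. The method is constructed in section IV, and its accuracy is established in section V.

## II. Hydrogen atom in magnetic field

For $L_z=0$, the Hamiltonian in atomic units is
$$H=\tfrac12\mathbf p^2-\frac1{|\mathbf r|}+\tfrac18\gamma^2\rho^2 .$$
The classical motion depends only on the scaled energy $\epsilon=\gamma^{-2/3}E$, and $t=\gamma^{-1/3}$ plays the role of $1/\hbar$. At fixed $\epsilon<0$, the cross-section is
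$$\sigma(t)=\sum_k f_k\,\delta(t-t_k).$$
The data are the levels $t_k$ and weights $f_k$ below some cutoff.

An isolated closed orbit contributes $A\,t^{-1/2}e^{itS}+\text{c.c.}$ at leading order. Here $S$ is the scaled action, $|A|$ is proportional to $|m_{12}|^{-1/2}$ with $m_{12}$ an element of the monodromy matrix, and the phase of $A$ gives the Maslov index modulo 4. Our aim is to recover $S$ and $A$ as $m_{12}\to0$.

## III. Semi-classical approach and bifurcations

### A. Normal forms

The orbits of a bifurcation contribute together a term $e^{iS_0t}c(t)$, where $S_0$ is a chosen reference action and [3,7]
$$c(t)=\int g(x)\,e^{it\Phi(x)}dx,\qquad \Phi(x)=x^n+\sum_{k=0}^{n-1}a_kx^k. \tag{1}$$
A negative leading coefficient is reduced to this form by complex conjugation. We treat three cases.

- **(a)** $n\ge3$ is odd and $x$ runs over the line. The saddle-node has $n=3$.
- **(b)** $n$ is even, $\Phi$ and $g$ are even, and $x$ runs over the line. The pitchfork has $n=4$, and the butterfly of the perpendicular orbit has $n=6$.
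- **(c)** $n\ge2$ and $x\ge0$. This describes bifurcations from the orbit along the field, $x$ being a squared transverse coordinate. The end point is the axial orbit, whose action is known in closed form.

The type of the bifurcation is known, but $\Phi$ and $g(x)=\sum g_kx^k$ are not. We call the pair $(\Phi,g)$ *admissible* if the $a_k$ are real and
$$|a_k|\le\delta^{n-k},\qquad |g_k|\le B^{k+1},\qquad |g_0|\ge1 .$$
Here $B\ge1$ is fixed, and the small number $\delta>0$ bounds the distance to the bifurcation. Below, $C$ and $\kappa$ denote large and small positive constants, which may change from line to line. They depend only on $n$ and $B$ unless stated otherwise.

To define (1), put $\omega_+=e^{i\pi/2n}$. Put $\omega_-=-\omega_+$ for even $n$ and $\omega_-=-\overline{\omega_+}$ for odd $n$, so that $\omega_\pm^n=i$. With $x_0=1/2B$, the path runs straight from $x_0\omega_-$ to $0$ and then to $x_0\omega_+$. In case (c) only the second segment is kept.

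The orbits, real or ghost, are the $n-1$ zeros $x_j$ of $\Phi'$, counted with multiplicity. They satisfy $|x_j|\le2\delta$, and
$$S_j=S_0+\Phi(x_j),\qquad A_j^2=\frac{2\pi i\,g(x_j)^2}{\Phi''(x_j)} .$$

The form (1) contains all orders in $\hbar$. Up to exponentially small end-point terms, an integration by parts shows that multiplying (1) by $1/t$ amounts to replacing $g$ by $\mathcal Kg=-i\Phi'\int_0^xg$. A series $\sum t^{-k}g^{[k]}(x)$ with the usual analytic bounds $|g^{[k]}|\le C^{k+1}k!$ is thus replaced by $\sum\mathcal K^kg^{[k]}$. This sum converges on a smaller disc, since $k$ integrations give a factor $1/k!$. It equals $g^{[0]}$ at each $x_j$, so the $A_j$ are the classical amplitudes.

We work on the window $T/2\le t\le T$ and set $R=T\delta^n$. Bounded $R$ means that all the actions lie within a bounded multiple of the Fourier resolution from $S_0$. By Young's inequality,
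$$|\Phi(x)-x^n|\le\tfrac12|x|^n+C\delta^n. \tag{2}$$
Hence, on the window and on both rays,
$$|e^{it\Phi(x)}|\le e^{CR}e^{-T|x|^n/4}. \tag{3}$$

### B. From the levels to the signal

The method uses a signal $\hat c$ such that
$$|\hat c(t)-c(t)|\le\eta\,T^{-1/n},\qquad T/2\le t\le T. \tag{4}$$
Since $T^{-1/n}$ is the size of $c$ at the bifurcation, $\eta$ is a relative error. It includes noise, other orbits and any defect of the model. Theorems 1–3 use nothing but (4).

For an exact spectrum, we express as follows that closed-orbit theory holds with analytic amplitudes and that no other orbit has an action near $S_0$.

**Closed-orbit hypothesis.** The weights obey $\sum_{t_k\le t}|f_k|\le B(1+t)^B$. For some admissible pair and some $0<b\le1/2$, the function
$$L(s)=\int_0^\infty\big[e^{-iS_0t}\sigma(t)-c(t)\big]e^{-ist}dt,\qquad \operatorname{Im}s<0,$$
continues analytically to the rectangle $|\operatorname{Re}s|\le2b$, $|\operatorname{Im}s|\le b$, where $|L|\le B$.

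The integral exists because $c$ is bounded for $t>0$. Indeed, the path can be moved onto the real axis and two arcs of $|x|=x_0$, on which $\operatorname{Im}\Phi\ge0$ for small $\delta$.

**Lemma 1.** *Under this hypothesis, for small enough $\delta$, the signal*
$$\hat c(t)=\sum_{T/4\le t_k\le5T/4}f_ke^{-iS_0t_k}K(t-t_k),\qquad K(u)=e^{-u^2/2T}\,\frac{\sin bu}{\pi u},$$
*satisfies (4) with $\eta\le Ce^{-\kappa T}$. The constants also depend on $b$.*

*Proof.* The omitted levels have $|t-t_k|\ge T/4$, so adding them changes $\hat c$ by $O(e^{-\kappa T})$. The Fourier transform of $K$ is
$$F(s)=\sqrt{T/2\pi}\int_{-b}^be^{-T(s-s')^2/2}ds'.$$
Write $s=s_1+is_2$. Then $|F|\le e^{Ts_2^2/2}$, with an extra factor $e^{-T(|s_1|-b)^2/2}$ when $|s_1|\ge2b$. Also $|F-1|\le e^{Ts_2^2/2-Tb^2/8}$ when $|s_1|\le b/2$.

The convolution of $K$ with the bracket in $L$ is $(2\pi)^{-1}\int FLe^{ist}ds$ along $s_2=-1/T$. On this line, $L$ is bounded by a power of $T$. Move the part $|s_1|\le2b$ up to $s_2=b$. Every piece of the new path contributes $O(e^{-\kappa T})$.

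It remains to convolve $K$ with $c$. Including negative times costs $O(e^{-T/8})$, since $|c(u)|\le Ce^{|u|/3}$. The result is then $\int gF(\Phi)e^{it\Phi}dx$. On the path, $\Phi=i|x|^n+O(\delta)$, and therefore $|(F(\Phi)-1)e^{it\Phi}|\le e^{-Tb^2/8+C\delta T}$. ∎

## IV. Uniform harmonic inversion

The usual method relies on the expansion of $c(t)$ at large $t$, which is singular at the bifurcation. We use instead a convergent expansion in positive and negative powers of $t^{1/n}$. In subsections A and B, the amplitude $g$ is a polynomial of degree less than $D$, and $c_\infty$ denotes (1) with the rays extended to infinity.

### A. Expansion of the signal

Let $G(x)=\int_0^xg$. The branch $w=\Phi(x)^{1/n}\sim x$ has an analytic inverse $x(w)=w+O(\delta)$ for $|w|\ge C_1\delta$, with $C_1$ depending only on $n$. Write
$$G(x(w))=\sum_{m\le D}\beta_mw^m .$$
Cauchy's estimate on $|w|=C_1\delta$ gives
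$$|\beta_m|\le C\delta\,(C_1\delta)^{|m|},\qquad m<0. \tag{5}$$
Set $\chi_m=\omega_+^m-\omega_-^m$ in cases (a) and (b), and $\chi_m=\omega_+^m$ in case (c).

**Lemma 2.** *For all $t>0$, one has $c_\infty(t)=\sum_{m\le D}\chi_mJ_mt^{-m/n}$, where*
$$J_m=\Gamma(1+m/n)\,\beta_m\quad\text{whenever } n\nmid m. \tag{6}$$

*Proof.* The function
$$J(z)=z\int_0^\infty g(zu)\,e^{-\Phi(zu)/z^n}du$$
is analytic for $z\ne0$. By (2),
$$|J(z)|\le C|z|\,e^{C(\delta/|z|)^n}\sum_{k<D}\big(CD^{1/n}|z|\big)^k. \tag{7}$$
Hence $J(z)=\sum_{m\le D}J_mz^m$. The integral along the ray $\omega_\pm$ equals $J(\omega_\pm t^{-1/n})$, which gives the expansion.

Let $\zeta=e^{2\pi i/n}$. The difference $J(z)-J(\zeta z)$ is the integral of $e^{-\Phi/z^n}dG$ along a path joining two neighbouring valleys at infinity. Move this path to large $|x|$, use the variable $w$, and integrate term by term. Each term is proportional to $z^m$. For $n\nmid m$, Hankel's formula gives
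$$\int e^{-w^n/z^n}d(w^m)=(1-\zeta^m)\,\Gamma(1+m/n)\,z^m .$$
Comparing coefficients proves (6). ∎

Let $\mathcal M$ be the set of $m$ not divisible by $n$ in cases (a) and (c), and the set of odd $m$ in case (b). Then $|\chi_m|\ge\kappa$ on $\mathcal M$. In case (a), this holds because $\omega_-/\omega_+=\zeta^{(n-1)/2}$ is a primitive $n$th root of unity. In case (b), $G$ and $x(w)$ are odd, so $\beta_m=0$ for even $m$. In every case, the signal therefore determines all the $\beta_m$ with $n\nmid m$.

As a simple example, take $\Phi=x^3+a_1x+a_0$ and a constant $g$. Then
$$x(w)=w-\frac{a_1}{3w}-\frac{a_0}{3w^2}+\cdots,$$
so $a_1=-3\beta_{-1}/\beta_1$ and $a_0=-3\beta_{-2}/\beta_1$. These formulas have no singularity at the bifurcation $a_1=0$. We now extend them to an unknown $g$.

### B. Reconstruction of the phase

Choose a scale $\ell>0$ and define, for $|W|=1$,
$$Y(W)=\sum_{m\in\mathcal M}\beta_m\ell^{m-1}W^m,$$
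$$\Psi(y)=-\frac n{2\pi i}\oint_{|W|=1}W^{n-1}\log\frac{Y(W)-y}{W}\,dW. \tag{8}$$
The choice of a continuous branch of the logarithm does not matter.

**Lemma 3.** *Let $\ell$ and $\delta/\ell$ be at most a small enough constant $\theta$. Then $Y=g_0W+O(\theta)$. On $|y|\le\frac34|g_0|$, the function $\Psi$ is analytic and equals $(y/g_0)^n+O(\theta)$. It has $n-1$ stationary points $y_j$ there, and*
$$S_j=S_0+\ell^n\Psi(y_j),\qquad A_j^2=\frac{2\pi i\,\ell^{2-n}}{\Psi''(y_j)}. \tag{9}$$

*Proof.* The terms of $G(x(w))$ with $n\mid m$ form its average over $w\mapsto\zeta^kw$. This average is $P(w^n)$, where
$$P(s)=\frac1n\sum_{\Phi(x)=s}G(x)$$
is a polynomial. Put
$$\varphi(\xi)=\ell^{-n}\Phi(\ell\xi),\qquad h(\xi)=\ell^{-1}\big[G(\ell\xi)-P(\Phi(\ell\xi))\big].$$
Then $Y(W)=h(\xi(W))$, where $\xi(W)=x(\ell W)/\ell=W+O(\theta)$ and $\varphi(\xi(W))=W^n$.

On $|\xi|\le4$, we have $\varphi=\xi^n+O(\theta)$ and $G(\ell\xi)/\ell=g_0\xi+O(\theta)$. For $|\xi|\le3$, the roots $\xi'$ of $\varphi(\xi')=\varphi(\xi)$ lie in $|\xi'|<4$, and their sum is $-a_{n-1}/\ell=O(\theta)$. Thus $P/\ell=O(\theta)$ and $h=g_0\xi+O(\theta)$ on $|\xi|\le3$. It follows that $h$ is injective on $|\xi|\le2$.

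Cauchy's formula now gives
$$\varphi(h^{-1}(y))=\frac1{2\pi i}\oint\frac{W^nY'(W)}{Y(W)-y}\,dW .$$
Write $Y'/(Y-y)=1/W+\partial_W\log[(Y-y)/W]$ and integrate by parts. The right side becomes (8), so $\Psi=\varphi\circ h^{-1}$.

The stationary values of $\Psi$ are thus those of $\varphi$. At $\xi_j=x_j/\ell$, the term containing $P$ has zero derivative, so $h'(\xi_j)=g(x_j)$. Hence $\Psi''(y_j)=\varphi''(\xi_j)/g(x_j)^2$, which proves (9). ∎

In other words, $y$ is a coordinate in which the unknown amplitude equals one. The next lemma shows that the reconstruction is stable even when stationary points merge.

**Lemma 4.** *In Lemma 3, replace $Y$ by a continuous $\hat Y$ with $|\hat Y-Y|\le\nu\le\theta$, and let $\hat\Psi$ be given by (8). Its stationary points $\hat y_j$ in $|y|\le|g_0|/2$ number $n-1$ and lie in $|y|<|g_0|/8$. They can be labelled so that:*

1. $|\hat\Psi(\hat y_j)-\Psi(y_j)|\le C\nu$.
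2. *With $\Lambda_j=|\Psi''(y_j)|$, one has $|\Psi''(y_j)/\hat\Psi''(\hat y_j)-1|\le C\nu/\Lambda_j^2$ whenever $\nu\le\kappa\Lambda_j^2$.*
3. *For $n=3$, the difference $\Delta=\Psi(y_1)-\Psi(y_2)$ changes by at most $C\nu(|\Delta|^{1/3}+\nu^{1/2})$.*

*Proof.* The argument of the logarithm in (8) stays within $0.8|g_0|$ of $g_0$. Hence $\hat\Psi-\Psi=O(\nu)$ on $|y|\le\frac34|g_0|$. The same holds for its first two derivatives on $|y|\le|g_0|/2$.

Let $\Psi_\tau=\Psi+\tau(\hat\Psi-\Psi)$ for $0\le\tau\le1$. By Rouché's theorem, $\Psi_\tau'$ has $n-1$ zeros in the smaller disc, all close to $0$. They are the roots of a monic polynomial with coefficients analytic in $\tau$. They can therefore be followed continuously, and analytically except at finitely many $\tau$. Since they are stationary points,
$$\frac d{d\tau}\Psi_\tau(y_j(\tau))=(\hat\Psi-\Psi)(y_j(\tau)). \tag{10}$$
The velocity of $y_j$, which diverges at a bifurcation, has dropped out. This proves the first statement.

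If $\nu\le\kappa\Lambda_j^2$, Rouché's theorem confines $y_j(\tau)$ to a disc of radius $C\nu/\Lambda_j$ around $y_j$. The second derivative then changes by $O(\nu+\nu/\Lambda_j)$. Since $\Lambda_j\le C$, the second statement follows.

For $n=3$, write $\Psi_\tau'=(y-y_1)(y-y_2)q(y)$. By the maximum principle, $q$ is uniformly close to $3/g_0^3$. Integrating from $y_2$ to $y_1$ shows that $|\Delta_\tau|$ is comparable to $|y_1-y_2|^3$. Equation (10) then gives $|d\Delta_\tau/d\tau|\le C\nu|\Delta_\tau|^{1/3}$. Hence $|\Delta_\tau|^{2/3}\le|\Delta|^{2/3}+C\nu$, and a second integration proves the third statement. ∎

### C. The method

Choose an integer $M$, and put $\ell=(M/T)^{1/n}$ and $v=(T/t)^{1/n}$.

1. Interpolate $T^{1/n}\hat c$ by $\sum_{|m|\le M}\hat d_mv^m$ at $2M+1$ equidistant points of $[1,2^{1/n}]$, end points included.
2. Form
$$\hat Y(W)=\sum_{m\in\mathcal M,\ |m|\le M}\frac{M^{(m-1)/n}\,\hat d_m}{\chi_m\Gamma(1+m/n)}\,W^m, \tag{11}$$
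and call $\hat g$ its coefficient of $W$.
3. Compute $\hat\Psi$ from (8), find its stationary points in $|y|<|\hat g|/4$, and obtain $\hat S_j$ and $\hat A_j^2$ from (9).

The only fit is linear. The same steps apply below, at and above the bifurcation.

## V. Results

### A. Actions, amplitudes and Maslov indices

Let $\lambda_j=T^{1-2/n}|\Phi''(x_j)|$, and for $n=3$ let $\Delta S=S_1-S_2$. We say that estimates have *accuracy* $\mathcal E$ if, for a suitable labelling,
$$T|\hat S_j-S_j|\le\mathcal E, \tag{12}$$
$$|\hat A_j^2/A_j^2-1|\le\mathcal E/\lambda_j^2\quad\text{whenever }\mathcal E\le\lambda_j^2, \tag{13}$$
$$T|\Delta\hat S-\Delta S|\le\mathcal E\big(|T\Delta S|^{1/3}+\mathcal E^{1/2}\big)\quad\text{if }n=3. \tag{14}$$

**Theorem 1.** *There is a constant $C_0$, depending only on $n$ and $B$, with the following property. Let $(\Phi,g)$ be admissible, let (4) hold, and let $C_0(1+R)\le M\le T/C_0$. Then the method has accuracy*
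$$\mathcal E=C_0^M\Big[\eta+(M/T)^{M/n}+(R/M)^{M/n}\Big],$$
*provided that $\mathcal E\le1$.*

*Proof.* Denote the bracket by $Q$. Replace $g$ by its Taylor polynomial $g_{<M}$ of degree less than $M$, and let $c_\infty$, $\beta_m$ and $Y$ refer to this polynomial.

*Truncation of the amplitude.* Both $|g-g_{<M}|$ on the segments and $|g_{<M}|$ beyond them are at most $2B(2B|x|)^M$. Integrating against (3) gives
$$T^{1/n}|c-c_\infty|\le e^{CR}C^M(M/T)^{M/n}. \tag{15}$$
Since $R\le M$, this is at most $C^MQ$.

*Truncation of the series.* By Lemma 2, $T^{1/n}c_\infty=\sum_{m\le M}d_mv^m$, with $d_m=\chi_mJ_mT^{(1-m)/n}$. Use (7) on the circle $|z|=\delta M^{-1/n}$. Cauchy's estimate gives $|d_m|\le C^M(R/M)^{(1-m)/n}$, and therefore
$$\sum_{m<-M}|d_m|\le C^M(R/M)^{M/n}. \tag{16}$$
As $v\ge1$, the data differ from $\sum_{|m|\le M}d_mv^m$ by at most $C^MQ$.

*Interpolation.* After multiplication by $v^M$, step 1 is polynomial interpolation with spacing $\varsigma=(2^{1/n}-1)/2M$. The moduli of the coefficients of the $i$th Lagrange polynomial sum to at most $(3/\varsigma)^{2M}/[i!\,(2M-i)!]$. The sum over $i$ is $(6/\varsigma)^{2M}/(2M)!\le C^M$. Hence
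$$\sum_{|m|\le M}|\hat d_m-d_m|\le C^MQ .$$

*Error on $Y$.* By (6), putting $d_m$ in (11) gives exactly the coefficients $\beta_m\ell^{m-1}$ of $Y$. The weights in (11) are at most $Ce^M$. For $m>0$, this follows from $\Gamma(1+a)\ge M^ae^{-M}$. For $m<0$, it follows from $1/|\Gamma(1-a)|\le\Gamma(a)\le CM^a$, valid for $1/n\le a\le M$.

By (5), the terms of $Y$ with $m<-M$ sum to at most $(C\delta/\ell)^M=C^M(R/M)^{M/n}$. Altogether,
$$|\hat Y-Y|\le\nu=C^MQ,$$
with $C$ independent of $C_0$.

*Conclusion.* For large $C_0$, the numbers $\ell$, $\delta/\ell$ and $\nu$ are at most $\theta$, and $\hat g$ is close to $g_0$. Lemmas 3 and 4 apply. We have $T\ell^n=M$, and $\Lambda_j$ is comparable to $M^{2/n-1}\lambda_j$.

The truncation of $g$ does not affect the actions. It changes $A_j^2$ by a relative amount at most $(C\delta)^M\le C^MQ$, and $\lambda_j\le CM$. The three statements of Lemma 4 thus give (12)–(14), up to constants and fixed powers of $M$. These are absorbed by increasing $C_0$. ∎

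The Maslov index of a real orbit requires the sign of $A_j$ as well. Take
$$\hat A_j=\hat g\left[\frac{2\pi i\,\ell^{2-n}}{\hat g^2\,\hat\Psi''(\hat y_j)}\right]^{1/2}$$
with the principal root. If $\mathcal E\le\lambda_j^2/2$, the argument of the bracket is within $\pi/4$ of $\frac\pi2\operatorname{sign}\Phi''(x_j)$, and $\hat g$ is close to $g(x_j)$. This selects the sign given by the stationary phase formula, and hence fixes the index modulo 4.

**Corollary.** *There are $\delta_0,\kappa,T_0>0$, depending only on $n$, $B$ and $b$, with the following property. Under the closed-orbit hypothesis, for all $\delta\le\delta_0$ and $T\ge T_0$, the levels and weights in $[T/4,5T/4]$ give accuracy $\mathcal E=e^{-\kappa T}$.*

*Proof.* Use Lemma 1 and take $M=\lfloor\kappa_1T\rfloor$. For small $\kappa_1$, the first two terms of $\mathcal E$ decrease exponentially with $T$. So does the third if $\delta_0^n/\kappa_1$ is small, because $R/M\le2\delta_0^n/\kappa_1$. ∎

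The neighbourhood $\delta\le\delta_0$ does not shrink as $T$ grows. The result covers every stationary point, including ghosts which do not contribute to the large-$t$ expansion of $c$. In particular, it follows the bifurcations between ghost orbits which occur in the butterfly [7].

At a saddle-node, $\lambda_j^2=9|2T\Delta S|^{2/3}$, which is comparable to $T^{2/3}|\epsilon-\epsilon_c|$. The relative error on the amplitudes is then at most $Ce^{-\kappa T}/|\epsilon-\epsilon_c|$, as long as this is small. The zone in which they cannot be extracted has width $O(e^{-\kappa T})$, to be compared with $T^{-2/3}$ in [5].

### B. Sensitivity to noise

Suppose now that $R$ is bounded, which is the regime where the amplitudes failed in [5]. Let $M$ be the least integer with $M^{-M/n}\le\eta$, so that $M=o(\log(1/\eta))$ as $\eta\to0$. If $T\ge M^2$, Theorem 1 gives $\mathcal E=\eta^{1-o(1)}$. A fit with a fixed number of parameters removes the remaining loss.

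**Theorem 2.** *Fix $R_0\ge1$ and an integer $D\ge1$, and put $\delta^n=R_0/T$. Let $(\Phi,g)$ be admissible and let (4) hold. Among admissible pairs whose amplitude is a polynomial of degree less than $D$, choose one minimizing $\sup|\hat c-c_\infty|$ on the window. Its actions and amplitudes have accuracy*
$$\mathcal E=C_2\big(\eta+T^{-D/n}\big),$$
*provided that $\mathcal E\le1$ and $T\ge C_2$. The constant $C_2$ depends only on $n$, $B$, $R_0$ and $D$.*

We use Cartan's division theorem with bounds [14]. Let $u_1,\dots,u_q$ be holomorphic on a neighbourhood $V$ of a point of $\mathbb C^N$. There are a smaller neighbourhood $V'$ and a constant $C'$ such that the following holds. If $u$ is bounded and holomorphic on $V$, and its germ lies in the ideal generated by the $u_i$, then $u=\sum h_iu_i$ on $V'$ with $|h_i|\le C'\sup_V|u|$.

*Proof.* Constants may now depend on $R_0$ and $D$. The minimum exists by compactness. Describe a polynomial pair by the scaled parameters
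$$\alpha=\big(a_kT^{1-k/n},\ g_kT^{-k/n}\big),$$
keeping only even $k$ in case (b). They lie in a compact set $\mathcal P$ independent of $T\ge1$. The substitution $x=T^{-1/n}\xi$ shows that
$$T^{1/n}c_\infty=N(v;\alpha)=\sum_md_m(\alpha)v^m$$
is independent of $T$ and entire in $\alpha$.

Let $\alpha$ describe $(\Phi,g_{<D})$ and let $\alpha'$ describe the fitted pair. By (15) with $M=D$, and by minimality,
$$\sup_v|N(v;\alpha)-N(v;\alpha')|\le C(\eta+T^{-D/n}). \tag{17}$$

Take a bounded complex neighbourhood $U$ of $\mathcal P$. Lemma 2 and the Cauchy estimates leading to (5) and (16) do not use the reality of the $a_k$. They hold uniformly on $U$, with constants depending on $U$.

Fix a large $M_0$ and define $Y$ with $\ell=(M_0/T)^{1/n}$. Its coefficients $Y_m(\alpha)$ are fixed multiples of $d_m(\alpha)$. For $M_0$ large enough, (5) gives $\sum_m\sup_U|Y_m|<\infty$, and $\delta/\ell\le\theta$. We claim that, on $\mathcal P\times\mathcal P$,
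$$\sum_{m\in\mathcal M}|Y_m(\alpha)-Y_m(\alpha')|\le C\sup_v|N(v;\alpha)-N(v;\alpha')|. \tag{18}$$

At a point of $\mathcal P\times\mathcal P$, consider the ideal generated by the germs of $N(v;\alpha)-N(v;\alpha')$ for $1\le v\le2^{1/n}$. The ring of germs is Noetherian, so finitely many of these functions, say $u_1,\dots,u_q$, generate the ideal.

Apply step 1, at order $M$, to the difference of the two signals. Its $m$th coefficient is a finite linear combination of values of this difference, and so belongs to the ideal. By (16) and the interpolation bound, it differs from $d_m(\alpha)-d_m(\alpha')$ by at most $(CM^{-1/n})^M$, uniformly on $U\times U$. Apply Cartan's theorem with $V=U\times U$, let $M\to\infty$, and multiply by the constant $Y_m/d_m$. On a neighbourhood $V'$ independent of $m$, we obtain
$$|Y_m(\alpha)-Y_m(\alpha')|\le2qC'\sup_U|Y_m|\,\max_i|u_i| .$$
Summing over $m$ and covering $\mathcal P\times\mathcal P$ by finitely many such neighbourhoods proves (18).

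For large $T$ we have $\ell\le\theta$, so Lemma 3 applies to both pairs. By (17) and (18), Lemma 4 applies with $\nu=C(\eta+T^{-D/n})$. Finally, $g_{<D}(x_j)/g(x_j)=1+O(T^{-D/n})$ and $\lambda_j\le C$. This gives (12)–(14). ∎

Since $D$ is arbitrary, the error on every action is $O(\eta/T)$ as soon as $\eta$ exceeds some fixed negative power of $T$. This is the same order as for an isolated orbit, whatever the number of merging orbits and their separation.

At a saddle-node, $\Delta S$ is real for real orbits and imaginary for ghosts. By (14), the two situations are distinguished once $T|\Delta S|\ge C\eta^{3/2}$. The relative errors on $\Delta S$ and on the amplitudes are then $O(\eta|T\Delta S|^{-2/3})$.

### C. Optimality

**Theorem 3.** *Let $\delta^n=R_0/T$ with $R_0\ge2$ fixed, let $T$ be large and let $\eta$ be small. For any method using only data subject to (4), the following hold.*

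1. *The worst-case error on the actions is at least $\kappa\eta/T$.*
2. *At a saddle-node, a real pair and a ghost pair with $T|\Delta S|=\kappa\eta^{3/2}$ can produce the same data. Near any splitting with $\eta^{3/2}\le T|\Delta S|\le1$, the worst-case relative errors on $|\Delta S|$ and $|A_j|^2$ are at least $\kappa\eta|T\Delta S|^{-2/3}$.*
3. *For $n=4$ on the whole line, without the parity condition of case (b), the worst-case error on the actions is at least $\kappa\eta^{1/2}/T$.*

*Proof.* Two signals differing by at most $2\eta T^{-1/n}$ are both compatible with their average as data. Any method then errs, on one of them, by at least half the difference of their parameters. Take $g=1$ throughout. By (3),
$$T^{1/n}\,|\partial c/\partial a_k|\le CT^{1-k/n}.$$

For the first statement, change $a_0$ by $\kappa\eta/T$. All the actions shift by this amount.

For the second, take $\Phi=x^3+ax$. A change of $a$ by $\kappa\eta T^{-2/3}$ is undetectable. The orbits are real for $a<0$ and ghosts for $a>0$, with $|\Delta S|=4|a/3|^{3/2}$ and $|A_j|^2\propto|a|^{-1/2}$. Both claims follow.

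For the third, take $\Phi=x^4-T^{-1/2}x^2+uT^{-3/4}x$. The change $x\mapsto-x$ shows that $c$ is even in $u$. By (3), it differs from its value at $u=0$ by $O(u^2T^{-1/4})$. The two lowest actions nevertheless move by $\pm u/(\sqrt2\,T)+O(u^2/T)$. Take $u=\kappa\eta^{1/2}$. ∎

The orders obtained from Theorem 2 are thus optimal for the actions in all three cases, and for the splitting and the amplitudes at a saddle-node. The last statement shows that the parity condition in case (b) cannot be dropped.

## VI. Conclusions

We have shown that the orbits of a bifurcation can be extracted from a finite spectrum inside the zone where the usual harmonic inversion fails. A linear fit and a contour integral give the real and ghost actions with exponential accuracy, in a fixed neighbourhood of the bifurcation. They also give the amplitudes and Maslov indices outside an exponentially small zone. In the presence of noise, the merging of orbits causes no loss of accuracy on their actions, and the resolution limit at a saddle-node is exactly of order $\eta^{3/2}/T$.

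The application to exact spectra rests on the closed-orbit hypothesis, which we have not derived from the Schrödinger equation. The type of the bifurcation must be known, its amplitude $g_0$ must not vanish, and other orbits must be separated from it in action. The constants have not been optimized, and the proof of Theorem 2 does not give the value of $C_2$. No numerical test is reported, so the gain at the signal length of [5] remains to be measured.
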